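\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\geq0}}
\newcommand{\one}{\mathbf1}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\s}{\mathfrak s}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\vir}{\mathfrak{vir}}
\numberwithin{equation}{section}
\setlist{itemsep=3pt,topsep=5pt}

\begin{document}
\begin{center}
{\Large\bfseries A short proof of the classification of rational vertex\\[3pt]
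operator algebras generated in low conformal weights\par}
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Sun and Yang showed that a rational vertex operator algebra of CFT type is a tensor product of
Virasoro minimal models if it is strongly generated in weight two, and of affine vertex operator
algebras at positive integral levels if it is generated in weight one.
We give a short proof of both theorems, including the twisted form of the first.
The original proofs rest on two separate computations of Gram determinants.
We replace both by one observation: once the semisimple ideals of the generating algebra are split off,
a maximal isotropic ideal filters the vacuum module so that annihilation operators act on
leading terms as partial derivatives.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Background}
A vertex operator algebra $V$ is \emph{rational} if its admissible modules are completely reducible,
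\emph{regular} if its weak modules are direct sums of irreducible ordinary modules, and
\emph{$C_2$-cofinite} if the vectors $u_{-2}v$ span a subspace of finite codimension \cite{Z,DLM1}.
Zhu \cite{Z} conjectured that the first property implies the third.
For $V$ of CFT type, rationality and regularity would then coincide \cite{ABD}.
Sun and Yang \cite{SY} recently confirmed the conjecture for two classes of vertex operator algebras,
by determining the rational members of each class.

\subsection{The problem and the main results}
Our aim is a short common proof of their two theorems.
A \emph{minimal model} is a simple Virasoro vertex operator algebra $L_\vir(c_{p,q},0)$, where
$c_{p,q}=1-6(p-q)^2/pq$ for coprime integers $2\le p<q$.
We write $L_\s(k,0)$ for the simple affine vertex algebra of a simple Lie algebra $\s$ at level $k$,
with long roots normalized to have squared length $2$. An empty tensor product means $\C\one$.

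\begin{theorem}[{\cite[Theorem~1.1]{SY}}]\label{thm:two}
Suppose that the vertex operator algebra $V$ is simple, of OZ type, and strongly generated by $V_2$.
For any automorphism $g$ of $V$ of finite order, these four statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item up to isomorphism, $V$ has finitely many irreducible ordinary $g$-twisted modules;
\item $V$ is $g$-rational;
\item $V$ is rational;
\item $V$ is isomorphic to a tensor product of finitely many minimal models.
\end{enumerate}
Each of them implies that $V$ is $C_2$-cofinite and regular.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{SY}}]\label{thm:one}
Suppose that the vertex operator algebra $V$ is rational, of CFT type, and generated as a vertex
algebra by $V_1$. Then the Lie algebra $V_1$ is a direct sum of simple ideals $\s_1,\dots,\s_r$, and
\[
 V\cong L_{\s_1}(k_1,0)\otimes\cdots\otimes L_{\s_r}(k_r,0)
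\]
as vertex operator algebras, for some positive integers $k_i$.
In particular, $V$ is $C_2$-cofinite and regular.
\end{theorem}

In both cases $V$ is the simple quotient of a vacuum module built from a finite-dimensional algebra
$E$, namely $V_2$ or $V_1$. The main difficulty is to show that the nonsemisimple part of $E$
satisfies no extra relations in this quotient. Lemma~\ref{lem:split} and Theorem~\ref{thm:key}
do this for both weights at once.

\subsection{Related work}
The only earlier proof known to us is that of \cite{SY}, which treats the two weights by different methods.
In weight two, traces of powers of an operator comparing two Gram matrices are expanded as sums over
graphs, and the graphs are evaluated using the Euler element of a Frobenius algebra \cite[Section~4]{SY}.
In weight one, the bracket is degenerated to zero through a chain of polynomial limits, and the
Gram determinants of a contravariant form are followed along the chain \cite[Sections~6.2--6.4]{SY}.
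Our proof uses no graphs, limits, or determinants, and no bilinear form on the vacuum module.

We keep the overall plan of \cite{SY}: split $V$ into tensor factors, and exclude the unwanted ones
by twisted highest-weight modules or by the Zhu algebra. The comparison with a Heisenberg algebra also
comes from that paper. So do the weights $-1,0,1$ attached to an isotropic ideal, which are used there
for Lie algebras, following Schrijver \cite{Sc}. Our contribution is to see that one well-chosen ideal
suffices, that it works equally in weight two, and that it rules out singular vectors directly.
Working with singular vectors also shortens the identification of the conformal vector.

The ideal we need is known in the theory of metric Lie algebras. Kath and Olbrich \cite{KO},
developing an idea of B\'erard Bergery, show that a real metric Lie algebra without simple ideals has
a canonical isotropic ideal $I$ with $I^\perp/I$ abelian. Bordemann \cite{Bo} uses maximal isotropic
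ideals to describe nilpotent algebras with an invariant form. We prove the version we need, splitting
off the semisimple part as in \cite{FS} and \cite[Section~6.2]{SY}.
Special cases of Theorem~\ref{thm:key} are in \cite{ZD,JZ,BJP}, and our leading-term argument is related
to the triangular Shapovalov matrices of \cite{ZD,Wi}.
The description of $V$ in terms of $E$ is due to Lian \cite{Lia} in weight one, and to
Lam \cite{Lam} and Li and Yu \cite{LY} in weight two.

\subsection{Outline of the proof and organization of the paper}
Section~\ref{sec:prelim} lists the standard results that we quote.
Section~\ref{sec:alg} identifies $V$ with the quotient $L_E$ of a vacuum module $M_E$.
Section~\ref{sec:key} is the core of the paper. It gives $E=S\perp Q$ with $S$ semisimple and
\[
 V\cong L_S\otimes M_Q.
\]
The factor $M_Q$ is universal, so it has too many modules unless $Q=0$.
Sections~\ref{sec:two} and~\ref{sec:one} make this precise and deduce the two theorems.

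No result of \cite{SY} is assumed. That paper quotes the known fact that $L_\s(k,0)$ is rational only
for $k\in\N$. Since this is a special case of Theorem~\ref{thm:one}, we prove it in
Appendix~\ref{app}. A reader who accepts it may skip the appendix.

\section{Preliminaries}\label{sec:prelim}
This section fixes conventions and states the results taken from the literature.

\subsection{Vertex operator algebras and modules}
We work over $\C$, following \cite{LL} for vertex algebras and \cite{DLM2} for weak, admissible, and
ordinary $g$-twisted modules. We write $Y(a,z)=\sum_na_nz^{-n-1}$ and $L(n)=\omega_{n+1}$.
\emph{CFT type} means $V=\C\one\oplus V_1\oplus V_2\oplus\cdots$, and \emph{OZ type} means in addition
that $V_1=0$. A subspace $E$ \emph{strongly generates} $V$ if the vectors
$a^1_{-n_1}\cdots a^r_{-n_r}\one$ with $r\ge0$, $a^j\in E$, and $n_j\ge1$ span $V$.
We say that $V$ is \emph{$g$-rational} if its admissible $g$-twisted modules are completely reducible.
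We use the commutator and skew-symmetry formulas
\[
 [a_m,b_n]=\sum_{j\ge0}\binom mj(a_jb)_{m+n-j},\qquad Y(a,z)b=e^{zL(-1)}Y(b,-z)a .
\]

\begin{proposition}\label{prop:general}
Let $V$ be a vertex operator algebra, with Zhu algebra $A(V)$.
\begin{enumerate}[label=(\arabic*)]
\item If $V$ is $g$-rational, it has finitely many irreducible ordinary $g$-twisted modules up to
isomorphism. If $V$ is rational, then $\dim A(V)<\infty$ \cite[Theorem~8.1]{DLM2}.
\item In a weak $V$-module $W$, the vectors killed by all $u_n$ with $n\ge\wt u$ form an
$A(V)$-module $\Omega(W)$, on which $[u]$ acts as $o(u)=u_{\wt u-1}$ \cite[Theorem~5.3]{DLM2}.
\item A finite tensor product of nonzero vertex operator algebras is rational exactly when all its factors are
\cite[Proposition~2.7]{DMZ}. It is $C_2$-cofinite if all its factors are, directly from the definition.
\item If $V$ is rational, $C_2$-cofinite, and of CFT type, then it is regular \cite[Theorem~4.5]{ABD}.
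\item A tensor product of a $g$-twisted and a $g'$-twisted module is a $g\otimes g'$-twisted module.
If $V$ is a finite tensor product of simple rational vertex operator algebras and $g$ is a permutation of
equal factors, then $V$ is $g$-rational and has an irreducible ordinary $g$-twisted module
\cite[Theorem~4.4 and Section~6]{BDM}.
\end{enumerate}
\end{proposition}

\subsection{Virasoro and affine vertex operator algebras}
Let $h^\vee$ denote the dual Coxeter number of $\s$. For $k\ne-h^\vee$ we give $L_\s(k,0)$ its
Sugawara conformal vector.

\begin{proposition}\label{prop:examples}
\begin{enumerate}[label=(\arabic*)]
\item The minimal models, and the algebras $L_\s(k,0)$ with $k\in\Z_{>0}$, are rational and
$C_2$-cofinite \cite{W,FZ,DLM3}.
\item The universal Virasoro vertex operator algebra $V_\vir(c,0)$ is simple unless $c$ is one of
the $c_{p,q}$ \cite{W,GK}.
\item If $k\ne-h^\vee$ and $L_\s(k,0)$ is rational, then $k\in\N$
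(see \cite[Introduction]{KW}, and Appendix~\ref{app} for a proof).
\end{enumerate}
\end{proposition}

\section{Algebras in low conformal weights and their vacuum modules}\label{sec:alg}
Throughout, $d\in\{1,2\}$ is the weight of the generators. Section~\ref{subsec:vacuum} sets up one
notation for both cases, and Section~\ref{subsec:realize} applies it to $V$. This material is known.

\subsection{Vacuum modules and singular vectors}\label{subsec:vacuum}
\begin{definition}
An \emph{algebra of weight $d$} is a finite-dimensional algebra $E$ with a symmetric bilinear form
$\eta$ such that $\eta(ab,c)=\eta(a,bc)$. Here $E$ is a Lie algebra if $d=1$, with bracket written $ab$,
and a commutative associative unital algebra if $d=2$. We allow $E=0$.
We call $E$ \emph{nondegenerate} if $\eta$ is. An orthogonal direct sum of ideals is written $E'\perp E''$.
\end{definition}

Let $\widehat E$ be the Lie algebra $E\otimes\C[t,t^{-1}]\oplus\C\mathbf k$, where $\mathbf k$ is central
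and the elements $a(m)=a\otimes t^m$ satisfy
\begin{equation}\label{eq:bracket}
 [a(m),b(n)]=\kappa(m,n)\,(ab)(m+n)+\gamma(m)\,\delta_{m+n,0}\,\eta(a,b)\,\mathbf k .
\end{equation}
For $d=1$ we take $\kappa(m,n)=1$ and $\gamma(m)=m$. For $d=2$ we take $\kappa(m,n)=m-n$ and
$\gamma(m)=(m^3-m)/6$. In both cases $\gamma(m)\ne0$ for $m\ge d$.
On all our modules $\mathbf k$ acts as $1$. A module is \emph{restricted} if each vector is killed by
$E(m)$ for all large $m$. A vector is \emph{singular} if it is killed by $E(m)$ for all $m>0$.

The \emph{vacuum module} $M_E$ is generated by a vector $\one$ subject to $a(m)\one=0$ for $m>-d$.
It has a PBW basis of ordered monomials in the $x(-m)$, with $m\ge d$ and $x$ in a basis of $E$.
It is graded by \emph{weight}, where $\one$ has weight $0$ and $a(m)$ lowers weight by $m$.
We identify $a\in E$ with $a(-d)\one$. The next proposition is standard; see \cite[Section~6.2]{LL},
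\cite[Proposition~5.1]{LY}, and, for twisted modules, \cite[Theorem~3.6]{CDW}.

\begin{proposition}\label{prop:universal}
The module $M_E$ is a vertex algebra generated by $E$, with $Y(a,z)=\sum_ma(m)z^{-m-d}$.
For $d=2$ it is a vertex operator algebra with conformal vector $1_E$ and central charge $2\eta(1_E,1_E)$.

A finite-order automorphism $g$ of $(E,\eta)$ extends to $M_E$. Let $\widehat E[g]$ be spanned by
$\mathbf k$ and the $a(m)$ with $m\in\mathbb Q$ and $ga=e^{2\pi\mathrm im}a$, with bracket
\eqref{eq:bracket}. Every restricted $\widehat E[g]$-module is a weak $g$-twisted $M_E$-module,
by the same formula for $Y(a,z)$.
\end{proposition}

Let $J_E$ be the sum of all graded submodules of $M_E$ lying in positive weights.
If $D$ is the translation operator, then $[D,a(m)]\in\C a(m-1)$, so $J_E+DJ_E$ is another such submodule.
Hence $J_E$ is a vertex ideal, and we put $L_E=M_E/J_E$.

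\begin{lemma}\label{lem:singular}
A nonzero graded quotient module of $M_E$ equals $L_E$ if and only if its only singular vectors are the
multiples of $\one$. If $E=E'\perp E''$, then $M_E\cong M_{E'}\otimes M_{E''}$ and
$L_E\cong L_{E'}\otimes L_{E''}$ as graded vertex algebras.
\end{lemma}
\begin{proof}
The kernel of the quotient map lies in $J_E$. If $J_E$ has nonzero image, the vectors of lowest weight in
that image are singular. Conversely, by the PBW theorem a singular vector of positive weight generates a
submodule lying in positive weights, so it belongs to the image of $J_E$.

The formula for $M_E$ follows from the PBW bases. The formula for $L_E$ follows from the criterion just
proved, because the space of singular vectors in $L_{E'}\otimes L_{E''}$ is the tensor product of the
corresponding spaces in the two factors.
\end{proof}

\subsection{The algebra of generators}\label{subsec:realize}
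\begin{proposition}\label{prop:realize}
Let $V$ be a simple vertex operator algebra of CFT type that is generated by $V_1$ (case $d=1$) or
strongly generated by $V_2$ (case $d=2$). Then $E=V_d$, with
\[
 ab=\tfrac1d\,a_{d-1}b,\qquad \eta(a,b)\one=a_{2d-1}b,
\]
is a nondegenerate algebra of weight $d$, and $V\cong L_E$ as graded vertex algebras.
For $d=2$ we have $1_E=\omega$.
\end{proposition}
\begin{proof}
For $d=2$, strong generation gives $V_1=0$ and $V_3=L(-1)V_2$. In both cases skew-symmetry shows that
$\eta$ is symmetric and $ab=(-1)^dba$.

We claim that the operators $a(m)=a_{m+d-1}$ satisfy \eqref{eq:bracket}. For $d=1$ this is the commutator
formula. For $d=2$ it follows from that formula once we know that $a_0b=L(-1)(ab)$.
Write $a_0b=L(-1)c$ with $c\in V_2$, and apply $L(1)$. Since $L(1)V_2=0$, we have $[L(1),a_0]=2a_1$,
and we obtain $2a_1b=4c$, as required.

The operator $a(0)$ acts on $E$ as $d$ times multiplication by $a$. So \eqref{eq:bracket} with $m=n=0$
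gives the Jacobi identity for $d=1$. For $d=2$ it gives $a(bc)=b(ac)$, hence associativity, and $\omega$ is
the identity because $L(0)=2$ on $V_2$. Applying \eqref{eq:bracket} with $(m,n)=(d,0)$ to $c\in E$ gives
$\eta(a,bc)=\eta(ab,c)$.

There is now a surjective module map $M_E\to V$ fixing $\one$, and it is a vertex algebra homomorphism
\cite[Proposition~5.7.9]{LL}. The image of $J_E$ is a proper ideal, hence zero, so $V\cong L_E$.
If $\eta(E,a)=0$, then $a=a(-d)\one$ is singular by \eqref{eq:bracket}, so $a=0$.
\end{proof}

\section{Isotropic ideals, leading terms, and simplicity}\label{sec:key}
In this section $E$ is a nondegenerate algebra of either weight. Section~\ref{subsec:ideal} finds an
isotropic ideal in the nonsemisimple part of $E$, and Section~\ref{subsec:leading} uses it to exclude
singular vectors.

\subsection{A maximal isotropic ideal}\label{subsec:ideal}
Products of ideals are ideals. If $X$ is an ideal, then invariance of $\eta$ shows that $X^\perp$ is an
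ideal and $XX^\perp=0$. We call $X$ \emph{isotropic} if $X\subseteq X^\perp$, and \emph{solvable} if the
sequence $X,X^2,(X^2)^2,\dots$ reaches $0$.
Let $R$ be the largest solvable ideal of $E$; for $d=2$ this is the nilradical.
Then $E/R$ is \emph{semisimple}, that is, a direct sum of simple Lie algebras or of copies of $\C$.
Its finite-dimensional modules are completely reducible.

\begin{lemma}\label{lem:split}
There is a decomposition $E=S\perp Q$, stable under all automorphisms of $(E,\eta)$, such that $S$ is
semisimple and $Q$ has an ideal $I$ whose orthogonal complement $K$ in $Q$ satisfies
$K^2\subseteq I\subseteq K$.
\end{lemma}
\begin{proof}
Since $RR^\perp=0$, the ideal $R^\perp$ is an $E/R$-module. So $R^\perp=(R\cap R^\perp)\oplus S$ for some
ideal $S$. As $S\cap R=0$, it embeds as an ideal in $E/R$ and is semisimple.
Moreover $S=S^2=(R^\perp)^2$, so $S$ is stable under automorphisms.
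The ideal $S\cap S^\perp$ has square zero, so it lies in $S\cap R=0$.
Thus $E=S\perp Q$, where $Q=S^\perp\supseteq R$.

Let a prime denote the orthogonal complement in $Q$. Then $R'=R\cap R^\perp$ is isotropic.
Choose a maximal isotropic ideal $I$ of $Q$ containing $R'$, and put $K=I'$, so that
$I\subseteq K\subseteq R$. Let $X=I+K^2$. Both $X$ and $X'$ lie between $I$ and $K$.
The ideal $X\cap X'$ is isotropic, so it equals $I$ by maximality. Taking complements gives $K=X+X'$.
Next, $\eta(X'K,K)=\eta(X',K^2)=0$, so $X'K\subseteq I$. Therefore $K^2\subseteq X^2+I$, which says that
$X/I$ equals its own square. But $X\subseteq R$ is solvable, so $X=I$.
\end{proof}

\subsection{Leading terms of singular vectors}\label{subsec:leading}
\begin{theorem}\label{thm:key}
Suppose that $E$ has an ideal $I$ such that $K=I^\perp$ satisfies $K^2\subseteq I\subseteq K$.
Then $M_E=L_E$.
\end{theorem}
\begin{proof}
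Filter $E$ by
\[
 E_{\le-1}=I,\qquad E_{\le0}=K,\qquad E_{\le1}=E,
\]
with $E_{\le j}=0$ for $j\le-2$. Since $I$ and $K$ are ideals with $K^2\subseteq I$ and $IK=0$,
we have, for $i,j\in\{-1,0,1\}$,
\begin{equation}\label{eq:filter}
 E_{\le i}\,E_{\le j}\subseteq E_{\le i+j-1},\qquad\qquad
 \eta(E_{\le i},E_{\le j})=0\quad\text{if }i+j<0 .
\end{equation}
Choose a basis $\{x_i\}$ of $E$ with \emph{heights} $h_i\in\{-1,0,1\}$ such that the $x_i$ with
$h_i\le j$ span $E_{\le j}$. The dual basis vector $x^i$ is orthogonal to $E_{\le h_i-1}$,
so $x^i\in E_{\le-h_i}$.

Using the PBW basis, identify the vector space $M_E$ with the polynomial ring in variables $y_{i,m}$,
$m\ge d$, where $y_{i,m}$ stands for $x_i(-m)$. Give $y_{i,m}$ height $h_i$, and let $F_p$ be the span
of the monomials of total height at most $p$.

\smallskip\noindent\emph{(1) Reordering does not increase height.}
We claim that, for arbitrary integers $m_1,\dots,m_r$,
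\begin{equation}\label{eq:word}
 a_1(m_1)\cdots a_r(m_r)\one\in F_{j_1+\cdots+j_r}\qquad\text{if }a_s\in E_{\le j_s}\text{ for all }s.
\end{equation}
We may assume that the $a_s$ are basis vectors, and we use induction on $r$.
By \eqref{eq:bracket} and \eqref{eq:filter}, interchanging two adjacent factors changes the left side by
shorter expressions of the same kind, for which the sum of the $j_s$ is no larger.
So we may put the factors in any order. If some $m_s>-d$, we move that factor to the right, where it
kills $\one$. Otherwise we arrange the factors into a PBW monomial. This proves \eqref{eq:word}.
In particular, $x^i(m)F_p\subseteq F_{p-h_i}$.

\smallskip\noindent\emph{(2) Annihilation operators differentiate leading terms.}
Let $u$ be a monomial of height $p$, let $m\ge d$, and move $x^i(m)$ through the factors of $u$ until it
kills $\one$. The central terms of the commutators delete one factor $x_i(-m)$ in every possible way,
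each with coefficient $\gamma(m)$. Each noncentral term replaces a factor $x_j(-n)$ by a multiple of
$(x^ix_j)(m-n)$. Since $x^ix_j\in E_{\le h_j-h_i-1}$, such a term lies in $F_{p-h_i-1}$ by
\eqref{eq:word}. Hence
\begin{equation}\label{eq:derivative}
 x^i(m)\,u\equiv\gamma(m)\,\frac{\partial u}{\partial y_{i,m}}\pmod{F_{p-h_i-1}} .
\end{equation}

\smallskip\noindent\emph{(3) Conclusion.}
Suppose that $v\ne0$ is a singular vector of positive weight. Let $f$ be its nonzero component of greatest
height, say $p$. By steps (1) and (2), $\gamma(m)\,\partial f/\partial y_{i,m}\in F_{p-h_i-1}$.
This polynomial is homogeneous of height $p-h_i$, so it is zero. As $\gamma(m)\ne0$, all partial
derivatives of $f$ vanish. Thus $f$ is a nonzero constant, although it has positive weight.
This contradiction and Lemma~\ref{lem:singular} prove the theorem.
\end{proof}

Applying Theorem~\ref{thm:key} to $Q$, and Lemma~\ref{lem:singular} to $S\perp Q$, gives the
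decomposition on which both classifications rest.

\begin{corollary}\label{cor:split}
With $S$ and $Q$ as in Lemma~\ref{lem:split}, we have $L_Q=M_Q$ and $L_E\cong L_S\otimes M_Q$.
\end{corollary}

\begin{remark}
If $E$ is a nonsemisimple local Frobenius algebra, or a quadratic Lie algebra with no nonzero semisimple
ideal, then $S=0$. So the corollary contains the simplicity theorems of \cite[Sections~4 and~6]{SY}.
For $E=\C[\varepsilon]/(\varepsilon^n)$ with $n\ge2$, the case of \cite{ZD,JZ}, one can take
$I=(\varepsilon^{\lceil n/2\rceil})$ and $K=(\varepsilon^{\lfloor n/2\rfloor})$.
\end{remark}

\section{Twisted modules and the classification in weight two}\label{sec:two}
Here $d=2$. We first show that a nontrivial vacuum module has twisted modules of every lowest weight,
and then prove Theorem~\ref{thm:two}.

\subsection{Twisted highest-weight modules}
\begin{lemma}\label{lem:verma}
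Let $N\ne0$ be an algebra of weight two, and let $g$ be an automorphism of $(N,\eta)$ with $g^T=\id$.
For every $h\in\C$ there is a nonzero ordinary $g$-twisted $M_N$-module $W_h$ with weights in
$h+\frac1T\N$.
\end{lemma}
\begin{proof}
Choose a linear functional $\chi$ on $N$ with $\chi(1_N)=h$. The zero modes in $\widehat N[g]$ commute
by \eqref{eq:bracket}. So there is a one-dimensional module for $\mathbf k$ and the nonnegative modes on
which $a(0)$ acts as $\chi(a)$ and the positive modes act as zero. Let $W_h$ be the induced
$\widehat N[g]$-module. Since $[1_N(0),a(m)]=-m\,a(m)$, the PBW theorem shows that $L(0)=1_N(0)$ is
diagonalizable on $W_h$, with finite-dimensional eigenspaces and eigenvalues in $h+\frac1T\N$.
In particular $W_h$ is restricted, and Proposition~\ref{prop:universal} applies.
\end{proof}

\subsection{Proof of the theorem in weight two}
\begin{proof}[Proof of Theorem~\ref{thm:two}]
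Let $T$ be the order of $g$. By Proposition~\ref{prop:realize}, $V\cong L_E$ with $E=V_2$, and $g$ restricts
to an automorphism of $(E,\eta)$. Write $E=S\perp Q$ as in Lemma~\ref{lem:split}.
Then $S=\C e_1\perp\cdots\perp\C e_s$, where the $e_i$ are the primitive idempotents of $S$.
By construction, $M_{\C e_i}=V_\vir(c_i,0)$ and $L_{\C e_i}=L_\vir(c_i,0)$, where $c_i=2\eta(e_i,e_i)$.

Let $P$ be the span of those $e_i$ for which $c_i$ is one of the $c_{p,q}$, and let $N=P^\perp$.
Thus $N$ is the sum of $Q$ and the remaining $\C e_i$. Lemma~\ref{lem:singular},
Corollary~\ref{cor:split}, and Proposition~\ref{prop:examples}\,(2) give
\[
 V\cong L_P\otimes M_N .
\]
This isomorphism respects conformal vectors, since $1_E=1_P+1_N$.
The automorphism $g$ permutes the $e_i$ and preserves their central charges. So it preserves both
factors, and it acts on $L_P$, a tensor product of minimal models, by permuting equal factors.

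Condition (iv) is equivalent to $N=0$. Indeed, $N=0$ gives $V\cong L_P$. Conversely, under (iv) the space
$V_2$ is spanned by the conformal vectors of the nontrivial factors, which are orthogonal idempotents,
and so $E=P$.

Now (iv)$\Rightarrow$(ii) follows from Propositions~\ref{prop:examples}\,(1) and~\ref{prop:general}\,(5),
and (ii)$\Rightarrow$(i) is Proposition~\ref{prop:general}\,(1).

For (i)$\Rightarrow$(iv), suppose that $N\ne0$. By Proposition~\ref{prop:general}\,(5), $L_P$ has an
irreducible ordinary $g$-twisted module $W'$. Its weights lie in $h'+\frac1T\N$ for some $h'\in\C$.
For each $h\in\C$, the product $W'\otimes W_h$ is a nonzero ordinary $g$-twisted $V$-module.
Dividing a nonzero cyclic submodule of it by a maximal proper submodule, we obtain an irreducible ordinary
$g$-twisted module with weights in $h'+h+\frac1T\Z$. There are infinitely many such cosets, so (i) fails.

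Thus (i), (ii), and (iv) are equivalent for every $g$. Taking $g=\id$ shows that (iii) is equivalent to (iv).
Finally, (iv) implies $C_2$-cofiniteness and regularity by Propositions~\ref{prop:examples}\,(1)
and~\ref{prop:general}\,(3),\,(4).
\end{proof}

\section{Zhu algebras and the classification in weight one}\label{sec:one}
Here $d=1$. We record how a finite-dimensional Zhu algebra constrains singular vectors,
and then prove Theorem~\ref{thm:one}.

\subsection{Singular vectors and the Zhu algebra}
\begin{lemma}\label{lem:top}
Let $V$ be a vertex operator algebra of CFT type generated by $E=V_1$, and let $w$ be a singular vector in a
weak $V$-module $W$. Then $w\in\Omega(W)$. If $\dim A(V)<\infty$, then $U(E(0))w$ is finite-dimensional.
\end{lemma}
\begin{proof}
For homogeneous $u\in V$, the iterate formula writes $u_nw$ as a linear combination of vectors
$a_1(m_1)\cdots a_r(m_r)w$ with $a_s\in E$ and $\sum m_s=n+1-\wt u$. By the PBW theorem we may take
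$m_1\le\dots\le m_r$. If $n\ge\wt u$, then $m_r>0$, so $u_nw=0$.
Proposition~\ref{prop:general}\,(2) now gives $U(E(0))w\subseteq A(V)w$.
\end{proof}

\subsection{Proof of the theorem in weight one}
\begin{proof}[Proof of Theorem~\ref{thm:one}]
By rationality, $V$ is a direct sum of irreducible submodules. These are graded by $L(0)$ and $\dim V_0=1$,
so one of them contains $\one$ and equals $V$. Hence $V$ is simple.
By Proposition~\ref{prop:realize} and Corollary~\ref{cor:split}, $V\cong L_S\otimes M_Q$, where
$E=V_1=S\perp Q$.

\smallskip\noindent\emph{(1) Semisimplicity of $V_1$.}
Let $Q(0)$ act on $U(Q)$ by left multiplication, let the positive modes act as zero, and let $W$ be the
induced $\widehat Q$-module. It is restricted, so $L_S\otimes W$ is a weak $V$-module.
The vector $\one\otimes1$ is singular, and the zero modes generate $\one\otimes U(Q)$ from it.
Since $\dim A(V)<\infty$, Lemma~\ref{lem:top} forces $Q=0$.

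Thus $E=\s_1\oplus\cdots\oplus\s_r$ with each $\s_i$ simple. The sum is orthogonal because
$[\s_i,\s_i]=\s_i$. On $\s_i$ we have $\eta=k_i(\,,\,)_i$, where $(\,,\,)_i$ is the normalized invariant
form and $k_i\ne0$. By Lemma~\ref{lem:singular},
\begin{equation}\label{eq:affine}
 V\cong L_{\s_1}(k_1,0)\otimes\cdots\otimes L_{\s_r}(k_r,0)
\end{equation}
as graded vertex algebras.

\smallskip\noindent\emph{(2) The conformal vector.}
Since $[E(1),E(1)]=E(2)$, a vector of $V_2$ killed by $E(1)$ is singular. By Lemma~\ref{lem:singular},
\begin{equation}\label{eq:detect}
 v\in V_2\ \text{ and }\ E(1)v=0\quad\Longrightarrow\quad v=0 .
\end{equation}
Let $C_i=\sum_pu_p(-1)u^p\in V_2$, where $\{u_p\}$ and $\{u^p\}$ are dual bases of $\s_i$ for $(\,,\,)_i$.
For $x\in\s_j$ we have
\begin{equation}\label{eq:casimir}
 x(1)C_i=2\delta_{ij}(k_i+h_i^\vee)\,x,\qquad x(1)\omega=L(0)x-L(-1)L(1)x=x .
\end{equation}
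The first identity is the usual Sugawara computation \cite[Section~6.2]{LL}, valid at every level.
The second follows from skew-symmetry, as $L(1)x\in\C\one$.

The commutator formula gives $[L(2),x(-1)]=x(1)$, so $L(2)C_i=k_i\dim\s_i\cdot\one\ne0$.
Hence $C_i\ne0$, and \eqref{eq:detect} and \eqref{eq:casimir} show that $k_i\ne-h_i^\vee$.
The same two formulas then give
\[
 \omega=\sum_{i=1}^r\frac{C_i}{2(k_i+h_i^\vee)} .
\]
So \eqref{eq:affine} is an isomorphism of vertex operator algebras.

\smallskip\noindent\emph{(3) The levels.}
Each factor in \eqref{eq:affine} is rational by Proposition~\ref{prop:general}\,(3).
Since $k_i\ne0$, Proposition~\ref{prop:examples}\,(3) gives $k_i\in\Z_{>0}$.
Then $V$ is $C_2$-cofinite and regular by Propositions~\ref{prop:examples}\,(1)
and~\ref{prop:general}\,(3),\,(4).
\end{proof}

\appendix
\section{The level of a rational affine vertex operator algebra}\label{app}
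We prove Proposition~\ref{prop:examples}\,(3). The two tools, Li's operator $\Delta$ and passage to a Levi
subalgebra, are used in the same way by Arakawa \cite[Section~2]{Ar}, with $\mathfrak{sl}_2$ in place of our
$\mathfrak{sl}_3$. The interpolation of exponents is in the spirit of \cite{Ma}.

Let $E=\s$ with $\eta=k(\,,\,)$, and write $M=M_E$, $J=J_E$, and $L=M/J$. We assume that $k\ne-h^\vee$ and
$\dim A(L)<\infty$, and we show that $k\in\N$. Fix a Cartan subalgebra $\h$ of $\s$.
Let $e_i,f_i,h_i$ and $\alpha_i$, $0\le i\le n$, be the Chevalley generators and simple roots of
$\widehat\s$, taken at level $k$. Thus $h_i\one=k\delta_{i0}\one$.

\smallskip\noindent\emph{(1) Type $C_n$, including $A_1$ and $B_2$.}
Let $\alpha_n$ be the long simple root of $\s$, and define $\mu\in\h$ by $\alpha_i(\mu)=\delta_{in}$ for
$1\le i\le n$. Then $\alpha(\mu)\in\{0,\pm1\}$ for every root $\alpha$ of $\s$.
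Twisting by $\Delta(\mu,z)$ \cite{Li} makes $L$ a weak $L$-module in which $x(m)$, for $x\in\s_\alpha$,
acts as $x(m+\alpha(\mu))$, and $h(m)$, for $h\in\h$, acts as $h(m)+k(\mu,h)\delta_{m0}$.
In this module $\one$ is singular, $e_n\one=0$, and $h_n\one=k\one$.
By Lemma~\ref{lem:top}, $\one$ generates a finite-dimensional module over the copy of $\mathfrak{sl}_2$
spanned by $e_n,f_n,h_n$. So $k\in\N$.

\smallskip\noindent\emph{(2) All other types.}
Now $n\ge2$, and $\alpha_0$ is joined by a simple edge to another simple root, which we label $\alpha_1$.
So $e_0,f_0,e_1,f_1$ generate a subalgebra $\fl\cong\mathfrak{sl}_3$.
Since $A(L)$ is finite-dimensional, there are a polynomial $q\ne0$ and a vector $u\in J$ with
$[u]=q([h_1])$ in $A(M)$. Taking the component of $\h$-weight zero, we may assume that $\h(0)u=0$.

Grade $\widehat\s$ by letting $\deg e_i=-\deg f_i$ be $0$ for $i\le1$ and $1$ for $i\ge2$.
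The part of degree zero is $\fl\oplus\mathfrak z$, where $\mathfrak z$ is the centralizer of $\fl$ in the span of
the $h_i$. Given an $\fl$-module $X$, let the part of positive degree act on it as zero, let $\mathfrak z$ act
by the same scalars as on $\one$, and let $\widetilde X$ be the induced $\widehat\s$-module.
It is restricted of level $k$, hence a weak $M$-module.
The operator $o(u)$ has degree zero, so it preserves $X$, and it does so naturally in $X$.
Taking $X=U(\fl)$, we find an element $Z\in U(\fl)$, commuting with $h_0$ and $h_1$, such that $o(u)|_X=Z$
for every $X$. For $X=U(\fl)\one\subseteq L$, the inclusion extends to a module map $\widetilde X\to L$.
As $o(u)$ vanishes on $L$, the element $Z$ kills $U(\fl)\one$, and therefore kills the irreducible
$\fl$-module of highest weight $(k,0)$.

Let $\fl$ act on the formal monomials $\xi^a=\xi_0^{a_0}\xi_1^{a_1}\xi_2^{a_2}$, where $a\in\C^3$ and
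$a_0+a_1+a_2=k$, by $e_i=\xi_i\partial_{i+1}$ and $f_i=\xi_{i+1}\partial_i$.
Then $Z\xi^a=p(a_1,a_2)\xi^a$ for some polynomial $p$. Suppose that $k\notin\N$.
The $\xi^a$ with $a_1,a_2\in\N$ then all have $a_0\ne0$, so they span an irreducible module, of highest
weight $(k,0)$. Hence $p$ vanishes on $\N\times\N$, and $p=0$.

Finally, let $X$ be the span of the $\xi^a$ with $a_0\in\Z$, modulo the submodule spanned by those with
$a_0\ge0$. For $b\in\C$, the class $w\ne0$ of $\xi_0^{-1}\xi_1^b\xi_2^{k+1-b}$ is killed by $e_0$ and
$[e_0,e_1]$. These two elements span the degree-zero part of $\s\otimes t\C[t]$, and its other components have
positive degree. So $w$ is singular in $\widetilde X$. By Lemma~\ref{lem:top} and
Proposition~\ref{prop:general}\,(2),
\[
 0=Zw=o(u)w=q(h_1)w=q(2b-k-1)\,w .
\]
As $b$ is arbitrary, $q=0$. This contradiction shows that $k\in\N$.\qed

\begin{thebibliography}{DLM3}
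\addcontentsline{toc}{section}{References}
\setlength{\itemsep}{1pt}

\bibitem[ABD]{ABD} T. Abe, G. Buhl and C. Dong, Rationality, regularity, and $C_2$-cofiniteness,
\emph{Trans. Amer. Math. Soc.} \textbf{356} (2004), 3391--3402.

\bibitem[Ar]{Ar} T. Arakawa, Rationality of admissible affine vertex algebras in the category $\mathcal O$,
\emph{Duke Math. J.} \textbf{165} (2016), 67--93.

\bibitem[BJP]{BJP} Y. Bao, C. Jiang and Y. Pei, Representations of affine Nappi--Witten algebras,
\emph{J. Algebra} \textbf{342} (2011), 111--133.

\bibitem[BDM]{BDM} K. Barron, C. Dong and G. Mason, Twisted sectors for tensor product vertex operator
algebras associated to permutation groups, \emph{Comm. Math. Phys.} \textbf{227} (2002), 349--384.

\bibitem[Bo]{Bo} M. Bordemann, Nondegenerate invariant bilinear forms on nonassociative algebras,
\emph{Acta Math. Univ. Comenianae} \textbf{66} (1997), 151--201.

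\bibitem[CDW]{CDW} F. Chen, L. Ding and Q. Wang, Vertex algebras and TKK algebras,
\emph{J. Algebra} \textbf{640} (2024), 147--173.

\bibitem[DLM1]{DLM1} C. Dong, H. Li and G. Mason, Regularity of rational vertex operator algebras,
\emph{Adv. Math.} \textbf{132} (1997), 148--166.

\bibitem[DLM2]{DLM2} C. Dong, H. Li and G. Mason, Twisted representations of vertex operator algebras,
\emph{Math. Ann.} \textbf{310} (1998), 571--600.

\bibitem[DLM3]{DLM3} C. Dong, H. Li and G. Mason, Modular-invariance of trace functions in orbifold theory
and generalized moonshine, \emph{Comm. Math. Phys.} \textbf{214} (2000), 1--56.

\bibitem[DMZ]{DMZ} C. Dong, G. Mason and Y. Zhu, Discrete series of the Virasoro algebra and the moonshine
module, \emph{Proc. Sympos. Pure Math.} \textbf{56}, Part~2, Amer. Math. Soc., 1994, 295--316.

\bibitem[FS]{FS} J. M. Figueroa-O'Farrill and S. Stanciu, On the structure of symmetric self-dual Lie
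algebras, \emph{J. Math. Phys.} \textbf{37} (1996), 4121--4134.

\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated to representations of affine
and Virasoro algebras, \emph{Duke Math. J.} \textbf{66} (1992), 123--168.

\bibitem[GK]{GK} M. Gorelik and V. Kac, On simplicity of vacuum modules,
\emph{Adv. Math.} \textbf{211} (2007), 621--677.

\bibitem[JZ]{JZ} W. Jiang and W. Zhang, Vertex algebras associated with truncated Virasoro algebras and free
field realizations, \emph{Comm. Algebra} \textbf{54} (2026), 722--735.

\bibitem[KW]{KW} V. Kac and M. Wakimoto, On rationality of $W$-algebras,
\emph{Transform. Groups} \textbf{13} (2008), 671--713.

\bibitem[KO]{KO} I. Kath and M. Olbrich, Metric Lie algebras and quadratic extensions,
\emph{Transform. Groups} \textbf{11} (2006), 87--131.

\bibitem[Lam]{Lam} C. H. Lam, Construction of vertex operator algebras from commutative associative
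algebras, \emph{Comm. Algebra} \textbf{24} (1996), 4339--4360.

\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to Vertex Operator Algebras and Their
Representations}, Progr. Math. \textbf{227}, Birkh\"auser, Boston, 2004.

\bibitem[Li]{Li} H. Li, The physics superselection principle in vertex operator algebra theory,
\emph{J. Algebra} \textbf{196} (1997), 436--457.

\bibitem[LY]{LY} H. Li and N. Yu, On a family of vertex operator superalgebras,
\emph{J. Algebra} \textbf{608} (2022), 290--324.

\bibitem[Lia]{Lia} B. H. Lian, On the classification of simple vertex operator algebras,
\emph{Comm. Math. Phys.} \textbf{163} (1994), 307--357.

\bibitem[Ma]{Ma} O. Mathieu, Classification of irreducible weight modules,
\emph{Ann. Inst. Fourier} \textbf{50} (2000), 537--592.

\bibitem[Sc]{Sc} A. Schrijver, On Lie algebra weight systems for 3-graphs,
\emph{J. Pure Appl. Algebra} \textbf{219} (2015), 4597--4606.

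\bibitem[SY]{SY} J. Sun and R. Yang, Classification and $C_2$-cofiniteness of rational vertex operator
algebras generated in low conformal weights, arXiv:2611.06983.

\bibitem[W]{W} W. Wang, Rationality of Virasoro vertex operator algebras,
\emph{Int. Math. Res. Not.} \textbf{1993} (1993), no.~7, 197--211.

\bibitem[Wi]{Wi} B. J. Wilson, Highest-weight theory for truncated current Lie algebras,
\emph{J. Algebra} \textbf{336} (2011), 1--27.

\bibitem[ZD]{ZD} W. Zhang and C. Dong, $W$-algebra $W(2,2)$ and the vertex operator algebra
$L(\frac12,0)\otimes L(\frac12,0)$, \emph{Comm. Math. Phys.} \textbf{285} (2009), 991--1004.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras,
\emph{J. Amer. Math. Soc.} \textbf{9} (1996), 237--302.

\end{thebibliography}
\end{document}
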